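\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,dsfont}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\1}{\mathds{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
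\newcommand{\sbar}{\bar\sigma}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Mahler's conjecture for even $s$-concave functions in every dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of Mahler's conjecture for even $s$-concave functions in every dimension $n$ and for every real $s>-1/n$: such a function $g$ and its $s$-polar $\L_sg$ satisfy
\[
\int_{\R^n}g(x)dx\int_{\R^n}\L_sg(y)dy\ge\frac{4^n}{(1+s)\cdots(1+ns)}.
\]
Fradelizi and Nakhle obtained this for $n=2$ and $1/s\in\N$. The recent solution of the symmetric Mahler conjecture extends their result to all $n$, but still for integer $1/s$. We remove the integrality assumption by proving a sharp lower bound on the volume of each level set $\{(x,y);\ f(x)\L_1f(y)\ge\tau\}$, where $f$ is even and concave on its support. We also prove, in all dimensions, the two further conjectures that Fradelizi and Nakhle made for $s<0$, and we determine the equality cases for all $s\neq0$.
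\end{abstract}
\maketitle

\section{Introduction.}
The volume product of a centrally symmetric convex body $K\subset\R^n$ is $P(K)=|K||K^\circ|$, where $|\cdot|$ is the Lebesgue measure and $K^\circ=\{y;\ \langle x,y\rangle\le1,\ \forall x\in K\}$. By the Blaschke-Santal\'o inequality, it is largest for ellipsoids. Mahler \cite{Mah} conjectured that it is smallest for the cube:
\begin{equation}\label{eq:mahler}
P(K)\ge\frac{4^n}{n!}.
\end{equation}
He settled the planar case. Unconditional bodies were treated by Saint Raymond \cite{SR}, zonoids by Reisner \cite{Re}, and dimension $3$ by Iriyeh and Shibata \cite{IS}, see also \cite{FHMRZ}. A recent preprint of OpenAI \cite[Theorem 1.1]{OA1} proves \eqref{eq:mahler} in every dimension, and shows that equality holds if and only if $K$ is a Hanner polytope. By this we mean an invertible linear image of a body built from symmetric segments by $\ell_1$ and $\ell_\infty$ sums.\\

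This paper is about the functional versions of \eqref{eq:mahler}.

\begin{definition}
A function $g:\R^n\to\R_+$ is $s$-concave if the set $\{g>0\}$ is convex and if, on this set, $g^s$ is concave (for $s>0$), $\log g$ is concave (for $s=0$), or $g^s$ is convex (for $s<0$). Its $s$-polar is
\[
\L_sg(y)=\inf_{g(x)>0}\frac{(1-s\langle x,y\rangle)_+^{1/s}}{g(x)}\quad\hbox{for }s\ne0,\qquad \L_0g(y)=\inf_{g(x)>0}\frac{e^{-\langle x,y\rangle}}{g(x)}.
\]
We write $\L$ for $\L_1$.
\end{definition}

The following is Conjecture 1.2 in the paper of Fradelizi and Nakhle \cite{FN}.

\begin{conjecture}\label{conj}
For $s>-\frac1n$, every even $s$-concave function $g:\R^n\to\R_+$ with $0<\int g<+\infty$ satisfies
\begin{equation}\label{eq:main}
\int_{\R^n}g(x)dx\int_{\R^n}\L_sg(y)dy\ge\frac{4^n}{(1+s)\cdots(1+ns)}.
\end{equation}
\end{conjecture}

For unconditional functions and $s\ge0$, this is proved in \cite{FM08a,FM08b,BF,FGSZ}. Dimension $1$ is covered by \cite{FM10} for $s\ge0$ and by \cite{FN} for $s<0$. In dimension $2$, the case $s=0$ is in \cite{FN23}, and the case $1/s\in\N$ is the first main theorem of \cite{FN}. When $m=1/s$ is a positive integer, the left-hand side of \eqref{eq:main} is, up to a constant, the volume product of a convex body in $\R^{n+m}$, see \cite{AKM,BF,FN}. Hence \cite{OA1} yields \eqref{eq:main} for $1/s\in\N$ in all dimensions, and also for $s=0$ by a limit argument of \cite{FM08a}. No such body is available when $1/s$ is not an integer and, to our knowledge, the conjecture was open for these values in every dimension $n\ge2$.

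Our first main result is the full conjecture. For a function $f\ge0$, let $K(f)$ be the closure of $\{(x,t)\in\R^n\times\R;\ f(x)>0,\ |t|\le f(x)\}$.

\begin{theorem}\label{th:main}
Conjecture \ref{conj} holds for every $n\ge1$ and every real $s>-\frac1n$. For $s>0$, equality holds in \eqref{eq:main} if and only if $K(g^s)$ is a Hanner polytope in $\R^{n+1}$. For $s<0$, it holds if and only if $g=c\1_L$ almost everywhere, for some $c>0$ and some Hanner polytope $L\subset\R^n$.
\end{theorem}

The case $s=0$ is obtained as a limit, and we do not discuss its equality cases. The theorem comes from a stronger statement, in which $s$ does not appear.

\begin{theorem}\label{th:level}
Let $f:\R^n\to\R_+$ be even and concave on its support, with $0<\int f<+\infty$. Then, for every $\tau\in(0,1)$,
\[
\big|\{(x,y)\in\R^n\times\R^n;\ f(x)\L f(y)\ge\tau\}\big|\ge\frac{4^n}{n!}(1-\tau)^n.
\]
Equality holds for all $\tau$ if and only if $K(f)$ is a Hanner polytope.
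\end{theorem}

For $f=\1_K$, this is exactly \eqref{eq:mahler}.\\

For $s<0$, two more conjectures are made in \cite{FN}. The first one concerns the following class, which describes the range of $\L_s$, see \cite{FGSZ}.

\begin{definition}
A convex function $\f:\R^n\to(0,+\infty)$ belongs to $\F$ if, for each $x\ne0$, $\f(tx)$ tends to $+\infty$ as $t\to+\infty$ and $\f(tx)/t$ is a non-increasing function of $t>0$.
\end{definition}

Our next result is Conjecture 1.5 of \cite{FN}. It was proved in \cite{FGSZ} for unconditional functions, and in \cite{FN} for $n=2$ and $-1/s\in\N$. For integer $-1/s$ and any $n$, it follows from \cite{OA1} and the construction of \cite{FN}.

\begin{theorem}\label{th:F}
Let $n\ge1$, $s\in(-\frac1n,0)$ and let $g:\R^n\to\R_+$ be even with $g^s\in\F$. Then
\[
\int_{\R^n}g(x)dx\int_{\R^n}\L_sg(y)dy\ge\frac1{1+ns}\times\frac{4^n}{(1+s)\cdots(1+ns)}.
\]
Equality holds if and only if $g(x)^s=\|(x,1)\|_K$ for a Hanner polytope $K\subset\R^{n+1}$ which is symmetric with respect to $\R^n\times\{0\}$.
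\end{theorem}

The last result is Conjecture 1.7 of \cite{FN}, proved there for $n=1$. It is elementary, since the argument of \cite{FN} can be applied along each ray.

\begin{theorem}\label{th:bipolar}
Let $n\ge1$, $s\in(-\frac1n,0)$ and let $g:\R^n\to\R_+$ be even and $s$-concave, with $0<\int g<+\infty$. Then
\[
\int_{\R^n}g(x)dx\ge(1+ns)\int_{\R^n}\L_s\L_sg(x)dx.
\]
Equality holds if and only if $g$ is almost everywhere a multiple of the indicator of a convex body.
\end{theorem}

Let us describe the proof of Theorem \ref{th:level}. To each $z\in\R^{2n}$ and $\lambda\ge0$ we attach a planar convex body, by solving a nonlinear equation on the circle which involves a Poisson kernel of parameter $\lambda$. These bodies define a closed $2$-form $\omega_\lambda$ and a bounded domain in $\R^{2n}$, and we study the integral $I(\lambda)$ of $\omega_\lambda^n/n!$ over this domain. For $\lambda=0$, rotation invariance gives $I(0)=4^n(1-\tau)^n/n!$. As $\lambda\to+\infty$, $I(\lambda)$ is asymptotically at most the volume of the level set. The main point is that $I$ is non-decreasing. This reduces, through Fourier series, to the inequality $j(j+1)>0$ for even integers $j\neq0$.

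The general scheme is inspired by \cite{OA1,OA2}. There, a real volume is compared with the mass of a K\"ahler form, which is bounded below by positivity and Stokes' theorem, and in \cite{OA2} the map to phase space is injective by monotonicity. The conformal lens and the holomorphic functions of these papers are not used here, and our form is only tamed by a complex structure. The proofs of our inequalities rely on no result of \cite{OA1,OA2}. We use \cite{OA1} only to identify the extremizers. Without it, the equality statements above remain true with ``Hanner polytope'' replaced by ``symmetric convex body with the same volume product as the cube''.

Section 2 contains the constructions of the convex bodies that we need. Theorem \ref{th:level} and the case $s\ge0$ are proved in section 3, and the case $s<0$ in section 4.

\section{Associated convex bodies and their properties.}
Let $\K$ be the class of convex bodies in $\R^n\times\R$ which are invariant under the four maps $(x,t)\mapsto(\pm x,\pm t)$. This class is stable by polarity. The first two constructions below are those of \cite{FGSZ,FN}, and we recall them briefly.

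\subsection{Case $s>0$.}
Let $g$ be as in Conjecture \ref{conj}, $m=1/s$ and $f=g^s$. Then $f$ is even and concave on its support, which is bounded, and $K(f)\in\K$. Every body of $\K$ is of this form. Changing $f$ on the boundary of its support, which does not affect $\L f$, we assume that $f$ is upper semi-continuous. A point $(y,\sigma)$ lies in $K(f)^\circ$ if and only if $\langle x,y\rangle+|\sigma|f(x)\le1$ whenever $f(x)>0$. Therefore $K(f)^\circ=K(\L f)$. Since $\L_sg(y)=(\L f(y/m))^m$, one has
\begin{equation}\label{eq:Pm}
\int_{\R^n}g\int_{\R^n}\L_sg=m^nP_m(f),\qquad\hbox{where}\quad P_m(f)=\int_{\R^n}f^m\int_{\R^n}(\L f)^m.
\end{equation}
For $K\in\K$ and $\tau>0$, define the compact set
\[
D_\tau(K)=\{(x,y);\ \exists\, t,\sigma\in\R \hbox{ such that } (x,t)\in K,\ (y,\sigma)\in K^\circ,\ t\sigma\ge\tau\}.
\]
Then $D_\tau(K(f))=\{(x,y);\ f(x)\L f(y)\ge\tau\}$. As $f(x)\L f(y)\le f(0)\L f(0)=1$, we get
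\begin{equation}\label{eq:layer}
P_m(f)=m\int_0^1\tau^{m-1}|D_\tau(K(f))|\,d\tau.
\end{equation}

\subsection{Case $-\frac1n<s<0$.}\label{sec:neg}
Let $g$ be as in Conjecture \ref{conj}, $m=-1/s$, $q=m-n>0$ and $\f=g^s$. The even convex function $\f:\R^n\to(0,+\infty]$ is finite near $0$, and $\f(x)\ge c(1+|x|)$ for some $c>0$. Set
\[
\M\f(y)=\sup_{x\in\R^n}\frac{1+\langle x,y\rangle}{\f(x)},\quad\hbox{so that}\quad \L_sg(y)=\big(\M\f(y/m)\big)^{-m},\quad\L_s\L_sg=(\M\M\f)^{-m}.
\]
Let $C(\f)$ be the closure of $\{(x,t);\ t>0,\ t\f(x/t)\le1\}$. It is a convex body, and the change of variables $x=tx'$ gives
\begin{equation}\label{eq:C}
\int_{C(\f)}t^{q-1}dxdt=\frac1m\int_{\R^n}\f^{-m}.
\end{equation}
The convex hull of $C(\f)$ and of its reflection in $\R^n\times\{0\}$ is
\[
\widehat C(\f)=\{(x,t);\ |t|\le t'\hbox{ for some }(x,t')\in C(\f)\}\in\K.
\]
For $\sigma>0$, the point $(y,\sigma)$ lies in $\widehat C(\f)^\circ$ if and only if $\langle x',y\rangle+\sigma\le\f(x')$ for all $x'$, that is, $\sigma\M\f(y/\sigma)\le1$. Hence $C(\M\f)$ is the upper half of $\widehat C(\f)^\circ$. Applying this to $\M\f$, we see that $C(\M\M\f)$ is the upper half of $\widehat C(\f)$, that is,
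\[
\M\M\f(x)=\|(x,1)\|_{\widehat C(\f)}.
\]
Writing $\widehat C(\f)=K(f)$ and using \eqref{eq:C} twice, we obtain
\begin{equation}\label{eq:transfer}
\int_{\R^n}\L_s\L_sg\int_{\R^n}\L_sg=m^n\Big(\frac mq\Big)^2P_q(f).
\end{equation}
If $\f\in\F$, then $t\mapsto t\f(x/t)$ is non-decreasing. In this case $C(\f)$ is itself the upper half of $\widehat C(\f)$, and $\L_s\L_sg=g$.

\subsection{A family of planar convex bodies.}\label{sec:planar}
Fix $\tau\in(0,1)$ and $K\in\K$ whose norm $N$ satisfies
\begin{equation}\label{eq:smooth}
N\in C^\infty(\R^{n+1}\setminus\{0\}),\qquad \partial_{n+1}N(x,t)>0\ \hbox{ for }t>0,\qquad N(\be)=1,
\end{equation}
where $\be=(0,\dots,0,1)$. Notice that $N(x,t)\ge\max(N(x,0),|t|)$ and $\partial_{n+1}N\le1$.

From now on, an integral without a domain is taken over $\theta\in[-\frac\pi2,\frac\pi2]$, and a prime denotes $\partial/\partial\theta$. A $\pi$-periodic function is expanded as $\mu=\sum_{j\in2\Z}\mu_je^{ij\theta}$, and all Fourier sums run over $2\Z$. For such a function, set
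\[
G\mu(\theta)=\int|\sin(\theta-\theta_1)|\,\mu(\theta_1)d\theta_1.
\]
This is the only $\pi$-periodic solution of $h''+h=2\mu$. Thus $G$ is symmetric and multiplies $\mu_j$ by $2/(1-j^2)$. If $\mu$ is a probability density, then $G\mu$ is the restriction of a norm on $\R^2$ to the unit circle. It is $1$-Lipschitz, bounded by $1$, and has mean $2/\pi$. If $\theta_0$ is a point where it is maximal, it follows that
\begin{equation}\label{eq:Glower}
G\mu(\theta)\ge\frac2\pi|\cos(\theta-\theta_0)|.
\end{equation}
For $\lambda\in\R$, let
\[
\rho=\cosh\lambda-\sinh\lambda\cos2\theta=e^{-\lambda}\cos^2\theta+e^\lambda\sin^2\theta,\qquad p=\frac1{\pi\rho},\qquad \ell=\sin\theta\cos\theta.
\]
The Poisson kernel $p$ is the derivative of $\frac1\pi\arctan(e^\lambda\tan\theta)$, whose derivative in $\lambda$ is $p\ell$. Hence
\begin{equation}\label{eq:p}
\int p=1,\qquad\partial_\lambda p=(p\ell)',\qquad p\ge\frac{e^{-|\lambda|}}\pi,\qquad p\sin^2\theta\le\frac{e^{-\lambda}}\pi.
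\end{equation}
Given $z=(x,\xi)\in\R^n\times\R^n$, $\lambda\in\R$ and a positive continuous $\pi$-periodic function $h$, we define the following functions of $\theta$:
\[
u=x\sin\theta+\xi\cos\theta,\qquad V=(u,h),\qquad B=(b,\sigma)=\nabla N(V),\qquad H=\nabla^2N(V).
\]
Then $B\in K^\circ$, $0<\sigma\le1$, $\langle B,V\rangle=N(V)$, $H\ge0$ and $HV=0$. Under $\theta\mapsto\theta+\pi$, the functions $u$ and $b$ change sign and $\sigma$ is unchanged. So all the scalar integrands to which we apply integration by parts below are $\pi$-periodic. We also set
\[
\sbar=\int p\sigma,\qquad\mu=\frac{p\sigma}{\sbar},\qquad t=\frac\tau{\sbar},\qquad r=\frac12\int N(V).
\]
The planar body attached to $(z,\lambda)$ is the one whose support function $h$ solves
\begin{equation}\label{eq:h}
h=t\,G\mu,\qquad\hbox{that is,}\qquad V''+V=2t\mu\,\be.
\end{equation}
We first look at the linearization of this equation.

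\begin{lemma}\label{lem:energy}
Fix $\lambda$, let $(z,h)$ solve \eqref{eq:h} and let $\delta=(\delta z,\delta h)$ solve the linearized equation. Denote by $\delta V$, $\delta\mu$, \dots\ the induced variations, and let $a=\delta t/t$. Then
\begin{equation}\label{eq:energy}
E(\delta):=\int p\langle\delta b,\delta u\rangle=\int p\langle H\delta V,\delta V\rangle+\tau a^2\int\mu G\mu+2\pi\tau\sum_{j\ne0}\frac{|(\delta\mu)_j|^2}{j^2-1},
\end{equation}
and the three terms on the right are non-negative.
\end{lemma}

\begin{proof}
Since $t\sbar=\tau$, one has $p\,\delta\sigma=\sbar(\delta\mu-a\mu)$ and $\delta h=tG(\delta\mu+a\mu)$. By the symmetry of $G$,
\[
-\int p\,\delta\sigma\,\delta h=\tau a^2\int\mu G\mu-\tau\int\delta\mu\,G\delta\mu.
\]
Now $\langle\delta b,\delta u\rangle=\langle H\delta V,\delta V\rangle-\delta\sigma\delta h$ and $(\delta\mu)_0=0$, so Parseval's identity gives the result.
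\end{proof}

\begin{lemma}\label{lem:exist}
For every $(z,\lambda)$, equation \eqref{eq:h} has a unique positive solution $h$, which is a smooth function of $(\theta,z,\lambda)$. One has $r=\tau$ for $z=0$ and, with constants $c,C>0$ depending only on $N$ and $\tau$,
\begin{equation}\label{eq:r}
r\ge t,\qquad r\ge c|z|,\qquad r\ge\max_\theta N(V),
\end{equation}
\begin{equation}\label{eq:1/h}
\int\frac1h\le C(1+\lambda)\qquad\hbox{whenever }r\le1\hbox{ and }\lambda\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We start with a priori bounds. Let $h$ be a solution with $|z|\le R_0$, and let $\kappa=e^{-|\lambda|}$. The constants $c_i>0$ depend on $N$, $\tau$ and $R_0$ only. As $\sbar\le1$, one has $t\ge\tau$. By \eqref{eq:Glower}, $h\ge\tau/3$ on an interval of length $\pi/2$. On this interval, by convexity of $N$,
\[
\sigma\ge\min_{|w|\le R_0}\partial_{n+1}N(w,\tau/3)=c_1,\qquad\hbox{hence}\qquad p\sigma\ge c_1\kappa/\pi.
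\]
Therefore $\sbar\ge c_1\kappa/2$ and $h\ge\tau G(p\sigma)\ge c_2\kappa$. Altogether, $h$ is $t$-Lipschitz and
\begin{equation}\label{eq:apriori}
c_3\big(\kappa+|\cos(\theta-\theta_0)|\big)\le h\le t\le\frac{2\tau}{c_1\kappa}.
\end{equation}

The map $(z,\lambda,h)\mapsto h-tG\mu$ is smooth on the open set of positive functions in $C(\R/\pi\Z)$, and its derivative in $h$ is the identity minus a compact operator. At a solution, this derivative is injective. Indeed, if $\delta z=0$ in Lemma \ref{lem:energy}, then $E(\delta)=0$, so $a=0$, $\delta\mu=0$ and $\delta h=0$. Thus the derivative is invertible, and the projection of the set of solutions to the $(z,\lambda)$-space is a local diffeomorphism. It is proper by \eqref{eq:apriori} and the Arzel\`a-Ascoli theorem, hence it is a covering. For $z=0$ one has $\sigma=1$, and the only solution is $h=\tau Gp$, for which $r=\tau$. So the covering has one sheet. Since $G$ maps $C^k$ boundedly into $C^{k+1}$, the equation shows by induction that $(z,\lambda)\mapsto h$ is smooth with values in every $C^k$.

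Next, $r\ge\frac12\int h=t$ and $r\ge\frac12\int N(u,0)\ge c|z|$. Thus \eqref{eq:1/h} follows from \eqref{eq:apriori} with $R_0=1/c$. Finally, the function
\[
\nu=\tfrac12\big(N(V)''+N(V)\big)=\tfrac12\langle HV',V'\rangle+t\mu\sigma
\]
is positive and has integral $r$, so $N(V)=G\nu\le r$.
\end{proof}

\section{Proof of the inequalities for $s\ge0$.}
The following is the geometric form of the inequality in Theorem \ref{th:level}.

\begin{theorem}\label{th:geom}
For every $K\in\K$ and $\tau\in(0,1)$, one has $|D_\tau(K)|\ge\dfrac{4^n}{n!}(1-\tau)^n$.
\end{theorem}

We first draw the consequences.

\begin{corollary}\label{cor:Pm}
Let $f$ be as in Theorem \ref{th:level}. For every real $m>0$,
\[
P_m(f)\ge\frac{4^n}{(m+1)\cdots(m+n)},
\]
with equality if and only if $K(f)$ is a Hanner polytope. Moreover, Theorem \ref{th:level} holds, and so does Theorem \ref{th:main} for $s\ge0$.
\end{corollary}

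\begin{proof}
The inequality follows from \eqref{eq:layer} and Theorem \ref{th:geom}, because $m\int_0^1\tau^{m-1}(1-\tau)^nd\tau$ equals $n!/((m+1)\cdots(m+n))$. As $|D_\tau|$ is monotone in $\tau$, there is equality for a given $m$ if and only if there is equality in Theorem \ref{th:geom} for all $\tau$. This condition does not depend on $m$. For $m=1$ it reads $P(K(f))=4P_1(f)=4^{n+1}/(n+1)!$, which means that $K(f)$ is a Hanner polytope, by \cite[Theorem 1.1]{OA1}. This proves Theorem \ref{th:level} and, by \eqref{eq:Pm}, Theorem \ref{th:main} for $s>0$.

For $s=0$, we use the approximation of \cite{AKM,FN}. Assume that $g(0)=1$ and let $g_m=(1+\frac1m\log g)_+^m$ for $m\in\N^*$. These functions are $\frac1m$-concave and increase to $g$. Hence $\L_0g_m$ decreases to $\L_0g$, and $\L_0g_1$ is integrable because $g_1$ is bounded below near $0$. Since $\L_{1/m}g_m\le\L_0g_m$, it remains to apply \eqref{eq:main} to $g_m$ and to let $m\to+\infty$.
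\end{proof}

We turn to Theorem \ref{th:geom}. Assume for the moment that \eqref{eq:smooth} holds, and use the notation of section \ref{sec:planar}, with $h$ given by Lemma \ref{lem:exist}. We add an auxiliary real variable $\gamma$ and work on $\R^{2n+2}$, with coordinates $(z,\lambda,\gamma)$. The exterior derivative $d$ is taken in these variables, at fixed $\theta$. For vector-valued $1$-forms, we write $\langle A\wedge A_1\rangle$ for the sum of the wedge products of their coordinates. Let $F(\theta)=\int_{-\pi/2}^\theta\mu$, and define
\[
\alpha=\int p\langle B,dV'\rangle-2\tau\int\mu\,dF+\Big(\int p\ell N(V)\Big)d\lambda,\qquad\omega=d\alpha,\qquad\Omega=\omega+\frac2\pi\,dr\wedge d\gamma.
\]
The form $\omega$ does not involve $\gamma$. Let $\omega_\lambda$ be its restriction to the $z$-space for a fixed $\lambda$. We orient this space by $\vol=\bigwedge_{j=1}^n(d\xi_j\wedge dx_j)$, and set
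\[
I(\lambda)=\frac1{n!}\int_{\{z;\ r(z,\lambda)<1\}}\omega_\lambda^n.
\]
The domain of integration is bounded uniformly in $\lambda$, by \eqref{eq:r}.

The first step is a formula for $\Omega$. Introduce $R=V''+V=2t\mu\be$ and the $1$-forms
\[
\e=\ell\,d\lambda+\rho\,d\gamma,\qquad a=\frac{dt}t,\qquad DB=(Db,D\sigma)=dB-B'\e,\qquad\Phi=dF-\mu\e.
\]
Since $F(\theta+\pi)=F(\theta)+1$, the form $\Phi$ is $\pi$-periodic in $\theta$.

\begin{lemma}\label{lem:Omega}
One has $pD\sigma=\sbar(\Phi'-a\mu)$, and
\begin{equation}\label{eq:Omega}
\Omega=\int p\,\big\langle DB\wedge(dV'-R\e)\big\rangle-2\tau\int\Phi'\wedge\Phi.
\end{equation}
\end{lemma}

\begin{proof}
The form $p\e=p\ell\,d\lambda+d\gamma/\pi$ is closed, and $dp=(p\e)'$ by \eqref{eq:p}. Hence
\[
pD\sigma=d(p\sigma)-(p\sigma\e)'=\sbar\big(d\mu-(\mu\e)'\big)+\mu\,d\sbar=\sbar(\Phi'-a\mu).
\]
By definition, $\Omega$ is the differential of $\int p\langle B,dV'\rangle+\int N(V)p\e-2\tau\int\mu\,dF$. An integration by parts gives
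\[
d\int p\langle B,dV'\rangle=\int p\langle dB\wedge dV'\rangle-\int p\e\wedge\big(\langle B',dV'\rangle+\langle B,dV''\rangle\big),
\]
while $d\int N(V)p\e=-\int p\e\wedge\langle B,dV\rangle$. As $p\langle B,dR\rangle=2\tau\mu(d\mu+a\mu)$, we get
\[
\Omega=\int p\langle DB\wedge dV'\rangle-2\tau\int\mu\e\wedge(d\mu+a\mu)-2\tau\int d\mu\wedge dF.
\]
We substitute $dF=\Phi+\mu\e$ and $d\mu=\Phi'+(\mu\e)'$. Another integration by parts gives
\[
\int d\mu\wedge dF=\int\Phi'\wedge\Phi-\int\mu\e\wedge\big(2\Phi'+(\mu\e)'\big).
\]
Therefore
\[
\Omega=\int p\langle DB\wedge dV'\rangle+2\tau\int\mu\e\wedge(\Phi'-a\mu)-2\tau\int\Phi'\wedge\Phi.
\]
By the first identity, the middle term equals $\int2t\mu\,\e\wedge pD\sigma=-\int p\langle DB\wedge R\e\rangle$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:mono}
The function $I$ is non-decreasing on $[0,+\infty)$.
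\end{lemma}

\begin{proof}
We fix a point with $\lambda>0$. We shall find a complex structure $J$ on the tangent space at this point such that $\Omega(\delta,J\delta)\ge0$ for every tangent vector $\delta$.

\smallskip\noindent\emph{Step 1: the complex structure.} Consider the $1$-forms
\[
\varsigma=-\frac{d\lambda}{2\sinh\lambda},\qquad v=dV-\ell V'd\lambda+\tfrac12(\cos2\theta+\coth\lambda)V\,d\lambda,\qquad k=tG(\Phi'+a\mu).
\]
One has $\ell'=\cos2\theta$, $\rho\varsigma=\frac12(\cos2\theta-\coth\lambda)d\lambda$ and $\rho'\varsigma=-2\ell\,d\lambda$. Differentiating $v$ twice in $\theta$, we find
\[
v'=dV'-\ell R\,d\lambda-\rho V'\varsigma-\ell V\,d\lambda,\qquad v''+v=dR-(\ell R)'d\lambda-\rho R\,\varsigma.
\]
Since $dR-(R\e)'=2t(\Phi'+a\mu)\be=(k''+k)\be$, the second identity reads
\[
v''+v=(k''+k)\be+(\rho R)'d\gamma-\rho R\,\varsigma.
\]
Thus the complex vector-valued $1$-form $Y=(v-k\be)+i(v'-\rho R\,d\gamma-k'\be)$ satisfies
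\[
Y'+iY=\rho R\,\zeta_0,\qquad\hbox{where}\quad\zeta_0=d\gamma-i\varsigma.
\]
The first $n$ coordinates of $R$ vanish. So those of $Y$ are $e^{-i\theta}\zeta_1,\dots,e^{-i\theta}\zeta_n$, where $\zeta_j$ does not depend on $\theta$. Taking $\theta=0$, we see that $\zeta_j=d\xi_j+i\,dx_j$ modulo $d\lambda$. The last coordinate of $Y$ is $\pi$-periodic, and the homogeneous equation has no non-zero $\pi$-periodic solution. Hence this coordinate is a function of $\theta$ times $\zeta_0$. The real and imaginary parts of $\zeta_0,\dots,\zeta_n$ form a basis of the cotangent space, so we may define $J$ by $\zeta_j(J\delta)=i\zeta_j(\delta)$ for $0\le j\le n$. Then $Y(J\delta)=iY(\delta)$. The orientation given by $J$ is $\vol\wedge d\gamma\wedge d\lambda$.

\smallskip\noindent\emph{Step 2: positivity.} Let $\bn=v-\rho V'd\gamma$ and $\bt=v'+\rho V'\varsigma-\rho R\,d\gamma$. Modulo multiples of $V$, these forms are $dV-V'\e$ and $dV'-R\e$. As $HV=0$, one has $DB=H\bn$, and \eqref{eq:Omega} becomes
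\[
\Omega=\int p\langle H\bn\wedge\bt\rangle-2\tau\int\Phi'\wedge\Phi.
\]
Fix $\delta$. For a real $1$-form $w$, write $w^1=w(\delta)$, $w^2=w(J\delta)$ and $\tilde w=w^1+iw^2$. The form
\[
\bn+i\bt-(k+ik')\be=Y-\rho V'\zeta_0
\]
is complex-linear, which means that
\[
\bt^1=-\bn^2+\big((k^1)'+k^2\big)\be,\qquad\bt^2=\bn^1+\big((k^2)'-k^1\big)\be.
\]
Let $\psi=p\langle H\bn,\be\rangle=pD\sigma=\sbar(\Phi'-a\mu)$. We obtain
\begin{equation}\label{eq:three}
\Omega(\delta,J\delta)=\sum_{l=1}^2\int p\langle H\bn^l,\bn^l\rangle+\Re\int\overline{\tilde\psi}\,(-i\tilde k'-\tilde k)-2\tau\Im\int\overline{\tilde\Phi'}\,\tilde\Phi.
\end{equation}
The first term is non-negative. Write $\tilde\Phi'=\sum c_je^{ij\theta}$, with $c_0=0$. The Fourier coefficients of $\tilde\psi$ are $\sbar(c_j-\tilde a\mu_j)$, and those of $-i\tilde k'-\tilde k$ are
\[
(j-1)\frac{2t}{1-j^2}(c_j+\tilde a\mu_j)=-\frac{2t}{j+1}(c_j+\tilde a\mu_j).
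\]
So the sum of the last two terms of \eqref{eq:three} is
\[
-2\pi\tau\sum_j\frac{|c_j|^2-|\tilde a|^2|\mu_j|^2}{j+1}+2\pi\tau\sum_{j\ne0}\frac{|c_j|^2}j=2\pi\tau\sum_{j\ne0}\frac{|c_j|^2}{j(j+1)}+\tau|\tilde a|^2\int\mu G\mu\ \ge\ 0.
\]
Here we used $|\mu_j|=|\mu_{-j}|$, which gives $2\pi\sum|\mu_j|^2/(j+1)=2\pi\sum|\mu_j|^2/(1-j^2)=\int\mu G\mu$. Hence $\Omega(\delta,J\delta)\ge0$.

\smallskip\noindent\emph{Step 3: Stokes' theorem.} Let $\Omega_0=\sum_{j=0}^n\Re\zeta_j\wedge\Im\zeta_j$. For every $c>0$, the form $\Omega+c\Omega_0$ is positive on $(\delta,J\delta)$ when $\delta\ne0$, so it is non-degenerate. Thus its top power has a constant sign, which is that of $\Omega_0^{n+1}$, as one sees for large $c$. Letting $c\to0$, we find that $\Omega^{n+1}$ is a non-negative multiple of $\vol\wedge d\gamma\wedge d\lambda$. On the other hand $\omega^{n+1}=0$, because $\omega$ involves only $2n+1$ variables. So
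\[
\Omega^{n+1}=\frac{2(n+1)}\pi\,\omega^n\wedge dr\wedge d\gamma,
\]
and $dr\wedge\omega^n$ is a non-positive multiple of $d\lambda\wedge\vol$ for $\lambda>0$. Let $\chi$ be a smooth non-increasing function which vanishes on $[1,+\infty)$. Then $d(\chi(r)\omega^n)=\chi'(r)dr\wedge\omega^n$ is a non-negative multiple of $d\lambda\wedge\vol$. By Stokes' theorem, $\int_{\R^{2n}}\chi(r)\omega_\lambda^n$ is non-decreasing on $[0,+\infty)$. We conclude by letting $\chi$ increase to $\1_{(-\infty,1)}$.
\end{proof}

The value at $\lambda=0$ is given by the argument of Duistermaat and Heckman \cite{DH}. We include it because $\omega_0$ may be degenerate.

\begin{lemma}\label{lem:zero}
One has $I(0)=\dfrac{4^n}{n!}(1-\tau)^n$.
\end{lemma}

\begin{proof}
For $\lambda=0$, the kernel $p$ is constant, so \eqref{eq:h} is invariant under translations of $\theta$. These act on $z$ by the rotations generated by $X=\sum_j(x_j\partial_{\xi_j}-\xi_j\partial_{x_j})$. By uniqueness of $h$, one has $dV(X)=V'$, $dB(X)=B'$, $d\mu(X)=\mu'$ and $dr(X)=0$. On $\{\lambda=0\}$ one has $\e=d\gamma$. Thus, on the vector $X+\partial_\gamma$, the forms $DB$ and $\Phi'$ vanish, $\Phi$ is constant in $\theta$, and $dV'-R\e$ equals $-V$. Since $\langle DB,V\rangle=0$ and $\int\Phi'=0$, formula \eqref{eq:Omega} shows that $X+\partial_\gamma$ is in the kernel of the restriction of $\Omega$ to $\{\lambda=0\}$. In other words,
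\[
\iota_X\omega_0=\frac2\pi\,dr.
\]
In particular, $\omega_0$ is invariant under the rotations, and by averaging it has an invariant primitive $\alpha_0$. Cartan's formula and $r(0)=\tau$ give $\alpha_0(X)=-\frac2\pi(r-\tau)$. The same relation holds for
\[
\alpha_*=\frac12\sum_j(\xi_jdx_j-x_jd\xi_j)\qquad\hbox{and}\qquad r_*=\tau+\frac\pi4|z|^2.
\]
On $\R^{2n}\times[0,1]$, with last coordinate $c$, set $\hat\alpha=(1-c)\alpha_*+c\alpha_0$ and $\hat r=(1-c)r_*+cr$. Then $\iota_Xd\hat\alpha=\frac2\pi d\hat r$ and $d\hat r(X)=0$. So the top-degree form $d\hat r\wedge(d\hat\alpha)^n$ is annihilated by $\iota_X$, hence it vanishes. As $\hat r$ is proper, Stokes' theorem gives $\int_{\R^{2n}}\chi(r)\omega_0^n=\int_{\R^{2n}}\chi(r_*)(d\alpha_*)^n$, for $\chi$ as in the previous proof. Therefore $I(0)$ is the volume of the ball $\{\pi|z|^2<4(1-\tau)\}$ of $\R^{2n}$.
\end{proof}

\begin{lemma}\label{lem:infty}
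One has $\displaystyle\limsup_{\lambda\to+\infty}I(\lambda)\le|D_\tau(K)|$.
\end{lemma}

\begin{proof}
Fix a large $\lambda$ and let $\kappa=e^{-\lambda}$. The implied constants below depend only on $N$ and $\tau$. Define two functions of $z$ with values in $\R^n$ by
\[
y=\int p\,b\cos\theta,\qquad\eta=\int p\,b\sin\theta.
\]

\smallskip\noindent\emph{Step 1: if $r<1$, then $(x,y)\in D_{\tau-\kappa}(K)$.} By \eqref{eq:r}, the point $V(\frac\pi2)=(x,h(\frac\pi2))$ lies in $K$. Since $(\pm b,\sigma)\in K^\circ$, one has $(b\cos\theta,\sigma)\in K^\circ$, and therefore $(y,\sbar)\in K^\circ$. Moreover $h(\frac\pi2)=t\int\mu\cos\theta$, $t\le1$ and $\sigma\le1$. So, by \eqref{eq:p},
\[
h(\tfrac\pi2)\,\sbar=\tau-t\int p\sigma(1-\cos\theta)\ge\tau-\int p\sin^2\theta\ge\tau-\kappa.
\]

\smallskip\noindent\emph{Step 2: comparison of $\omega_\lambda$ with $\langle dy\wedge dx\rangle$.} For fixed $\lambda$, one has $p\,d\sigma=\sbar(d\mu-a\mu)$ and $dh=tG(d\mu+a\mu)$. From the definition of $\alpha$,
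\[
\omega_\lambda=\langle dy\wedge dx\rangle-\langle d\eta\wedge d\xi\rangle+\beta,\qquad\beta=\tau\int(d\mu-a\mu)\wedge\big(G(d\mu+a\mu)\big)'-2\tau\int d\mu\wedge dF.
\]
The operator $w\mapsto(Gw)'$ is antisymmetric, so the terms containing $a$ cancel. Thus $\beta=\tau\int d\mu\wedge T d\mu$, where $T$ is the antisymmetric operator on functions of mean zero with Fourier multiplier
\[
\frac{2ij}{1-j^2}-\frac2{ij}=\frac{2i}{j(1-j^2)}.
\]
Its modulus is at most $1/(j^2-1)$. Let $E$ be the quadratic form of Lemma \ref{lem:energy}. By \eqref{eq:energy} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:beta}
|\beta(\delta_1,\delta_2)|=2\tau\Big|\int\delta_1\mu\,T\delta_2\mu\Big|\le\sqrt{E(\delta_1)E(\delta_2)}.
\end{equation}
The definition of $E$ also gives
\begin{equation}\label{eq:E2}
E(\delta)=\langle\delta y,\delta\xi\rangle+\langle\delta\eta,\delta x\rangle.
\end{equation}
By homogeneity, $\|H\|=O(1/h)$. So \eqref{eq:p} and \eqref{eq:1/h} show that $\int p\sin^2\theta\,\|H\|\le\nu$ on $\{r<1\}$, where $\nu=O((1+\lambda)e^{-\lambda})$. We take $\lambda$ so large that $\nu\le1$. For $w\in\R^n$, one has $\langle\delta\eta,w\rangle=\int p\sin\theta\,\langle H\delta V,(w,0)\rangle$. By Cauchy-Schwarz and \eqref{eq:energy},
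\begin{equation}\label{eq:eta}
|\delta\eta|^2\le\nu E(\delta)\qquad\hbox{on }\{r<1\}.
\end{equation}

\smallskip\noindent\emph{Step 3: a change of coordinates.} By \eqref{eq:E2}, the map $\xi\mapsto y$ is monotone on $\R^n$ for each fixed $x$. Following Minty \cite{Mi}, we set $w=\xi+y$. Then $(x,w)$ are global coordinates, with the same orientation as $(x,\xi)$. Since $y$ is bounded, the set $\{r<1\}$ is bounded in these coordinates, uniformly in $\lambda$. We estimate $\omega_\lambda$ on this set.

If $\delta=\partial/\partial w_j$, then $\delta x=0$, and \eqref{eq:E2} gives $|\delta\xi|^2+|\delta y|^2+2E(\delta)=1$. Hence $|\delta\xi|$, $|\delta y|$ and $E(\delta)$ are at most $1$, and $|\delta\eta|\le\sqrt\nu$.

If $\delta=\partial/\partial x_j$, then $\delta y=-\delta\xi$, and \eqref{eq:E2} and \eqref{eq:eta} give $E(\delta)+|\delta\xi|^2\le|\delta\eta|\le\sqrt{\nu E(\delta)}$. Hence $E(\delta)\le\nu$, and $|\delta\xi|$, $|\delta y|$ and $|\delta\eta|$ are at most $\sqrt\nu$.

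Together with \eqref{eq:beta}, these bounds give
\[
\omega_\lambda(\partial_{w_j},\partial_{w_l})=O(1),\qquad\omega_\lambda(\partial_{x_j},\partial_{x_l})=O(\sqrt\nu),\qquad\omega_\lambda(\partial_{w_j},\partial_{x_l})=\frac{\partial y_l}{\partial w_j}+O(\sqrt\nu),
\]
and the derivatives $\partial y_l/\partial w_j$ are bounded by $1$. Each term in the expansion of $\omega_\lambda^n$ has as many factors of the first type as of the second type. Therefore
\[
I(\lambda)=\int_{\{r<1\}}\det\Big(\frac{\partial y}{\partial w}\Big)\,dw\,dx+O(\sqrt\nu).
\]
For fixed $x$, the map $w\mapsto y$ is continuous and monotone on $\R^n$, because $\langle\delta y,\delta w\rangle=E(\delta)+|\delta y|^2$ when $\delta x=0$. So its fibers are convex, and a point where its Jacobian is non-zero is alone in its fiber. By the change of variables formula and Step 1,
\[
I(\lambda)\le|D_{\tau-\kappa}(K)|+O(\sqrt\nu).
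\]
As $\lambda\to+\infty$, the compact sets $D_{\tau-\kappa}(K)$ decrease to $D_\tau(K)$ and $\nu\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:geom}]
If \eqref{eq:smooth} holds, then Lemmas \ref{lem:mono}, \ref{lem:zero} and \ref{lem:infty} give
\[
\frac{4^n}{n!}(1-\tau)^n=I(0)\le\limsup_{\lambda\to+\infty}I(\lambda)\le|D_\tau(K)|.
\]
The condition $N(\be)=1$ may be dropped, since a dilation of the last coordinate does not change $D_\tau(K)$. For a general $K\in\K$, consider the norms
\[
N_j(Z)=\Big(\frac1{|K^\circ|}\int_{K^\circ}\langle Z,W\rangle^{2j}dW\Big)^{\frac1{2j}}+\frac{|Z|}j,\qquad Z\in\R^{n+1}.
\]
Their unit balls $K_j$ belong to $\K$. They are smooth away from $0$, and $\partial_{n+1}N_j(x,t)>0$ for $t>0$, since the first summand is even and convex in $t$. Moreover $c_j^{-1}K\subset K_j\subset c_jK$ with $c_j\to1$. Hence $D_\tau(K_j)\subset c_jD_{\tau/c_j^2}(K)$, and the result follows by letting $j\to+\infty$.
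\end{proof}

\section{Proof of the inequalities for $-\frac1n<s<0$.}
We use the notation of section \ref{sec:neg}, in which $q/m=1+ns$. Since $q$ is an arbitrary positive real number, we need Corollary \ref{cor:Pm} in its full range. With \eqref{eq:transfer}, it shows that every $g$ as in Conjecture \ref{conj} satisfies
\begin{equation}\label{eq:bidual}
\int_{\R^n}\L_s\L_sg\int_{\R^n}\L_sg\ge\Big(\frac mq\Big)^2\frac{4^nm^n}{(q+1)\cdots(q+n)}=\frac1{1+ns}\times\frac{4^n}{(1+s)\cdots(1+ns)},
\end{equation}
with equality if and only if $\widehat C(\f)$ is a Hanner polytope.

\begin{proof}[\bf Proof of Theorem \ref{th:F}]
If $\f=g^s\in\F$, then $\f(x)\ge c(1+|x|)$ for some $c>0$, so $0<\int g<+\infty$. Moreover $\L_s\L_sg=g$ and $\f=\|(\cdot,1)\|_{\widehat C(\f)}$. Conversely, if $\f=\|(\cdot,1)\|_K$ with $K\in\K$, then $\widehat C(\f)=K$. So the theorem is \eqref{eq:bidual}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:bipolar}]
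By \eqref{eq:C}, we have to show that
\begin{equation}\label{eq:hull}
\int_{C(\f)}t^{q-1}dxdt\ge\frac qm\int_{\widehat C(\f)\cap\{t\ge0\}}t^{q-1}dxdt.
\end{equation}
Let $T=1/\f(0)$ be the height of $C(\f)$. Fix a unit vector of $\R^n$. For $t\in[0,T]$, let $\varrho(t)$ and $\hat\varrho(t)$ be the radial functions, in this direction, of the sections of $C(\f)$ and $\widehat C(\f)$ at height $t$. The function $\varrho$ is concave, upper semi-continuous, and positive on $(0,T)$. Let $t_0$ be a point where it is maximal. On $[t_0,T]$ one has $\hat\varrho=\varrho$. For $0\le t<t_0$, one has $\hat\varrho(t)=\varrho(t_0)$ and $\varrho(t)\ge\varrho(t_0)t/t_0$. Hence
\[
\int_0^Tt^{q-1}\varrho^ndt\ge\frac{\varrho(t_0)^nt_0^q}m+\int_{t_0}^Tt^{q-1}\varrho^ndt\ge\frac qm\Big(\frac{\varrho(t_0)^nt_0^q}q+\int_{t_0}^Tt^{q-1}\varrho^ndt\Big)=\frac qm\int_0^Tt^{q-1}\hat\varrho^ndt.
\]
Integrating over the directions gives \eqref{eq:hull}. In a given direction, equality holds if and only if $t_0=T$ and $\varrho$ is linear. So equality holds in \eqref{eq:hull} if and only if $C(\f)$ is the convex hull of $0$ and of its section at height $T$. This means that, for some convex body $L$, $\f$ is constant in the interior of $L$ and infinite outside $L$.
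\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main} for $s<0$]
As observed in \cite{FN}, it suffices to multiply the inequality of Theorem \ref{th:bipolar} by $\int\L_sg$ and to apply \eqref{eq:bidual}. Equality holds if and only if $g=c\1_L$ almost everywhere and $\widehat C(\f)$ is a Hanner polytope. For such $g$, the body $\widehat C(\f)$ is a dilate of $L\times[-1,1]$, so its volume product is $4P(L)/(n+1)$. By \cite[Theorem 1.1]{OA1}, it is a Hanner polytope if and only if $L$ is one.
\end{proof}

\begin{thebibliography}{FHMRZ}

\bibitem[AKM]{AKM} S. Artstein-Avidan, B. Klartag and V. Milman, \emph{The Santal\'o point of a function, and a functional form of the Santal\'o inequality}, Mathematika 51 (2004), 33--48.

\bibitem[BF]{BF} F. Barthe and M. Fradelizi, \emph{The volume product of convex bodies with many hyperplane symmetries}, Amer. J. Math. 135 (2013), 311--347.

\bibitem[DH]{DH} J. J. Duistermaat and G. J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. 69 (1982), 259--268.

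\bibitem[FGSZ]{FGSZ} M. Fradelizi, N. Gozlan, S. Sadovsky and S. Zugmeyer, \emph{Transport-entropy forms of direct and converse Blaschke-Santal\'o inequalities}, arXiv:2307.04393.

\bibitem[FHMRZ]{FHMRZ} M. Fradelizi, A. Hubard, M. Meyer, E. Rold\'an-Pensado and A. Zvavitch, \emph{Equipartitions and Mahler volumes of symmetric convex bodies}, arXiv:1904.10765.

\bibitem[FM08a]{FM08a} M. Fradelizi and M. Meyer, \emph{Some functional inverse Santal\'o inequalities}, Adv. Math. 218 (2008), 1430--1452.

\bibitem[FM08b]{FM08b} M. Fradelizi and M. Meyer, \emph{Increasing functions and inverse Santal\'o inequality for unconditional functions}, Positivity 12 (2008), 407--420.

\bibitem[FM10]{FM10} M. Fradelizi and M. Meyer, \emph{Functional inequalities related to Mahler's conjecture}, Monatsh. Math. 159 (2010), 13--25.

\bibitem[FN23]{FN23} M. Fradelizi and E. Nakhle, \emph{The functional form of Mahler's conjecture for even log-concave functions in dimension 2}, Int. Math. Res. Not. IMRN (2023).

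\bibitem[FN24]{FN} M. Fradelizi and E. Nakhle, \emph{On Mahler's conjecture for even $s$-concave functions in dimensions 1 and 2}, arXiv:2412.12372.

\bibitem[IS]{IS} H. Iriyeh and M. Shibata, \emph{Symmetric Mahler's conjecture for the volume product in the 3-dimensional case}, Duke Math. J. 169 (2020), 1077--1134.

\bibitem[Mah]{Mah} K. Mahler, \emph{Ein \"Ubertragungsprinzip f\"ur konvexe K\"orper}, \v{C}asopis P\v{e}st. Mat. Fys. 68 (1939), 93--102.

\bibitem[Mi]{Mi} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. 29 (1962), 341--346.

\bibitem[OA1]{OA1} OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint, September 22, 2026, \texttt{github.com/openai/math}.

\bibitem[OA2]{OA2} OpenAI, \emph{Symplectic balls in symmetric polar products}, preprint, September 22, 2026, \texttt{github.com/openai/math}.

\bibitem[Re]{Re} S. Reisner, \emph{Zonoids with minimal volume-product}, Math. Z. 192 (1986), 339--346.

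\bibitem[SR]{SR} J. Saint Raymond, \emph{Sur le volume des corps convexes sym\'etriques}, S\'eminaire d'Initiation \`a l'Analyse, 1980--1981, Universit\'e Pierre et Marie Curie, Paris, 1981.

\end{thebibliography}

\end{document}
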